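\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)}}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\ared}{ared}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\TR}{TR}
\newcommand{\BVV}{\BV_V(\Omega)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
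\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\none}[1]{\|#1\|_{L^1}}

\title{On Stationarity and the Trust-region Reset in Multi-dimensional Integer Optimal Control with Total Variation Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study sequential linear integer programming, a trust-region method for integer optimal control with total variation regularization, in dimension $d\ge2$. Its accumulation points are known to be stationary under smooth deformations of their level sets if the objective is smooth with respect to the $L^1$-norm and the radius is reset after each accepted step. We describe the accumulation points for every objective that is bounded below and continuously differentiable on $L^2$. Under a pointwise remainder condition of optimal order, which holds whenever the Hessian is compact, they are stationary under all feasible perturbations. Their interfaces are regular if the gradient is in $L^p$ with $p>d$.

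We also decide whether the reset can be dropped, as is possible for $d=1$. It cannot. For every $d\ge2$ and every sequence of reset radii decreasing to zero, there is a linear least-squares problem with smooth data on which the iterates converge to a non-stationary point. However, occasional probes of other radii can replace the reset, and for $d=2$ neither is needed if the gradient is non-degenerate.
\end{abstract}

\section{Introduction}

Fix $\alpha>0$, a bounded Lipschitz domain $\Omega\subset\R^d$ with $d\ge2$, and a set $V$ of integers $\nu_1<\dots<\nu_M$ with $M\ge2$. This article deals with the problem
\begin{equation}\label{eq:p}
\min_{v\in L^2(\Omega)}\ J(v)\coloneqq F(v)+\alpha\TV(v)
\quad\text{s.t.}\quad v(x)\in V\text{ for a.a.\ }x\in\Omega. \tag{P}
\end{equation}
In optimal control, $F$ contains the solution operator of a differential equation. The total variation $\TV$ prevents the control from oscillating between its admissible values.

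Leyffer and Manns \cite{LM} introduced sequential linear integer programming (SLIP) for \eqref{eq:p} and analyzed it for $d=1$; see \cite{MW} for further optimality conditions in that case. The method linearizes $F$, keeps $\TV$, and minimizes this model over the feasible points in an $L^1$-ball. For $d\ge2$, the basic convergence result is due to Manns and Schiemann \cite[Thm.~6.4]{MS}. They assume
\begin{equation}\label{eq:hess}
F\in C^2(L^2(\Omega)),\qquad |\nabla^2F(\xi)(u,w)|\le C\none{u}\none{w}\quad\text{for all }\xi,u,w\in L^2(\Omega),
\end{equation}
that $F$ is bounded below, and that $\nabla F(v)\in C(\bar\Omega)$ at all iterates and at the accumulation point in question. They conclude that this point is a strict limit in $\BV(\Omega)$ and \emph{L-stationary}: the derivative of $J$ along smooth, compactly supported deformations of $\Omega$ vanishes.

This analysis has been carried over to domain decomposition \cite{BM}, randomized patch selection \cite{BMMS}, phase fields \cite{MN}, and fractional perimeters \cite{AM}. Three limitations have remained. First, stationarity is obtained only with respect to deformations. This allows, for example, crossing interfaces, at which $J$ decreases with infinite slope. Second, $F$ has to be smooth with respect to the $L^1$-norm. The articles \cite{BM,BMMS} replace \eqref{eq:hess} by Lipschitz continuity of $\nabla F:L^1\to L^\infty$, and \cite{MN} works with $F\in C^1(L^1(\Omega))$. In \cite{BMSS}, the control is mollified in order to enforce such regularity. Third, the radius in SLIP is reset to at least a fixed value after every accepted step, which causes many rejected subproblem solves. Manns \cite{M} proved that the usual update by doubling and halving suffices for $d=1$ and reported large savings in runtime. His argument is confined to one dimension, as is noted in \cite{ABM}, and the recent implementation \cite{BMMS} keeps a reset.

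\paragraph{Contribution}
We address all three limitations.

Theorem~\ref{thm:main} strengthens \cite[Thm.~6.4]{MS}. It applies to every $F\in C^1(L^2(\Omega))$ that is bounded below. If the Taylor remainder at an accumulation point $v$ is $o(\none{w-v})$, for example because $\nabla^2F(v)$ is compact, it gives
\[
J(w)\ge J(v)-o(\none{w-v})\quad\text{for \emph{all} feasible }w\to v.
\]
The function $\nabla F(v)$ need not be continuous. If it is, this conclusion is strictly stronger than L-stationarity. The condition on the remainder cannot be relaxed to $O(\none{w-v})$. We also obtain regularity of the interfaces and, under \eqref{eq:hess}, a quadratic error term and an iteration bound.

Theorem~\ref{thm:counter} shows that the result of \cite{M} fails in every dimension $d\ge2$, even for convex quadratic $F$ satisfying all assumptions of \cite{MS}. Together, the two theorems give an exact criterion: \emph{a non-increasing sequence of reset radii guarantees L-stationary accumulation points if and only if it does not tend to zero.}

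The cost of the reset can nevertheless be avoided. Theorem~\ref{thm:main} remains true without it if an arbitrarily small fraction of the iterations probes other radii. Without resets and probes, Theorem~\ref{thm:noreset} gives L-stationarity at strict accumulation points and, for $d=2$, at all accumulation points with a non-degenerate gradient.

There are finite-dimensional precedents for these phenomena. Olikier and Waldspurger \cite{OW} show that projected gradient descent with backtracking reaches stronger forms of stationarity than was previously known. Levin, Kileel, and Boumal \cite{LKB} exhibit descent sequences that are asymptotically critical but have a non-stationary limit. For $\alpha=0$, a compactness assumption is used in the trust-region analysis of \cite{MHKLS}.

\paragraph{Structure of the remainder}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:opt} compares the optimality conditions. Section~\ref{sec:alg} states the algorithm, whose asymptotics are analyzed in Section~\ref{sec:asym}. The counterexample is in Section~\ref{sec:counter}, and Section~\ref{sec:concl} concludes.

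\section{Notation and Preliminaries}\label{sec:notation}

We refer to \cite{AFP,Maggi} for functions of bounded variation. We write $\lambda$ for the Lebesgue measure and $\triangle$ for the symmetric difference. A set $U\subset\Omega$ of finite perimeter $P(U,\Omega)$ has the reduced boundary $\partial^*U$, always taken inside $\Omega$, with outer normal $n_U$. The $V$-valued elements of $\BV(\Omega)$ form the feasible set $\BVV$. Convergence in $\BVV$ means convergence in $L^1$, which is equivalent to convergence in $L^2$ on this set. It is \emph{strict} if the total variations converge too. The functional $\TV$ is lower semicontinuous, and its sublevel sets in $\BVV$ are compact.

For $g\in L^2(\Omega)$, let
\[
\Phi_g(v)\coloneqq(g,v)_{L^2}+\alpha\TV(v),\qquad \E_g(U)\coloneqq\int_Ug\dd x+\alpha P(U,\Omega).
\]
The \emph{superlevel sets} of $v\in\BVV$ are $U_i\coloneqq\{v>\nu_i\}$, $1\le i<M$. With $c_i\coloneqq\nu_{i+1}-\nu_i$, the coarea formula gives
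\begin{equation}\label{eq:coarea}
\Phi_g(v)=\nu_1\int_\Omega g\dd x+\sum_{i=1}^{M-1}c_i\,\E_g(U_i).
\end{equation}
If $g\in C(\bar\Omega)$ and $(f_t)_t$ is the flow of $\phi\in C_c^\infty(\Omega;\R^d)$, then by \cite[Thm.~17.5, Prop.~17.8]{Maggi}
\begin{equation}\label{eq:firstvar}
\E_g'(U;\phi)\coloneqq\frac{\mathrm d}{\mathrm dt}\E_g(f_t(U))\Big|_{t=0}
=\int_{\partial^*U}\alpha(\dvg\phi-n_U\cdot\nabla\phi\,n_U)+g\,\phi\cdot n_U\dd\Ha^{d-1}.
\end{equation}

The following assumption is in force throughout.
\begin{assumption}\label{ass}
$F:L^2(\Omega)\to\R$ is bounded below and continuously Fr\'echet differentiable.
\end{assumption}
We denote the Taylor remainder and its modulus at $v\in\BVV$ by
\begin{align*}
R(v,w)&\coloneqq F(w)-F(v)-(\nabla F(v),w-v)_{L^2},\\
\omega_v(r)&\coloneqq\sup\{|R(v,w)| : w\in\BVV,\ \none{w-v}\le r\}.
\end{align*}
The function $R$ is continuous on $\BVV\times\BVV$.

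\section{First-order Optimality Conditions}\label{sec:opt}

The \emph{slope} of a functional $G:\BVV\to\R$ at $v$, see \cite{AGS}, is
\[
|\partial G|(v)\coloneqq\limsup_{\BVV\ni w\to v}\frac{\max\{G(v)-G(w),0\}}{\none{w-v}}.
\]

\begin{definition}
Let $v\in\BVV$ and $g=\nabla F(v)$. We call $v$
\begin{enumerate}
\item \emph{Fr\'echet stationary} if $|\partial J|(v)=0$,
\item \emph{L-stationary} if $g\in C(\bar\Omega)$ and $\sum_ic_i\,\E_g'(U_i;\phi)=0$ for all $\phi\in C_c^\infty(\Omega;\R^d)$,
\item \emph{qualified} if $\omega_v(r)=o(r)$ as $r\searrow0$.
\end{enumerate}
\end{definition}

Part (b) is equivalent to \cite[Def.~4.4]{MS}. Indeed, by \eqref{eq:coarea} and \cite[Lem.~3.3, 3.5]{MS}, both conditions say that $t\mapsto\Phi_g(v\circ f_t^{-1})$ has derivative zero at $t=0$. Every local minimizer of \eqref{eq:p} is Fr\'echet stationary. At a qualified point, $|\partial J|(v)=|\partial\Phi_g|(v)$.

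\begin{lemma}\label{lem:qual}
A point $v\in\BVV$ is qualified if $F$ is twice Fr\'echet differentiable at $v$ with a compact Hessian $H:L^2(\Omega)\to L^2(\Omega)$, or if
\begin{equation}\label{eq:linfty}
\|\nabla F(u)-\nabla F(v)\|_{L^\infty}\to0\quad\text{as }u\to v\text{ in }L^2(\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Under \eqref{eq:linfty}, apply the mean value theorem. In the other case, let $w\to v$ in $\BVV$ with $w\ne v$, and put $z=(w-v)/\|w-v\|_{L^2}$. Since $z$ vanishes outside a set of measure at most $\none{w-v}$, it tends to zero weakly in $L^2$. Thus $(Hz,z)_{L^2}\to0$, and Taylor's theorem gives $R(v,w)=o(\|w-v\|_{L^2}^2)$. Finally, $\|w-v\|_{L^2}^2\le(\nu_M-\nu_1)\none{w-v}$.
\end{proof}

Both \eqref{eq:hess} and $F\in C^1(L^1(\Omega))$ imply \eqref{eq:linfty}. For $F(v)=\frac12\|Sv-y_d\|^2$ with a linear operator $S$ into a Hilbert space, both force $S$ to be bounded on $L^1$. This excludes the Poisson equation for $d\ge4$, and convolution with $|x|^{1/2-d}$ for every $d\ge2$. Lemma~\ref{lem:qual} covers every $S$ that is compact on $L^2$.

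Next we show that a bound on the slope passes to each superlevel set separately, even where the boundaries of several of them coincide.

\begin{proposition}\label{prp:slope}
Let $g\in L^2(\Omega)$ and $v\in\BVV$ with $|\partial\Phi_g|(v)<\Lambda<\infty$. Let $U$ be a superlevel set of $v$.
\begin{enumerate}
\item There is $r>0$ such that $\E_g(U)\le\E_g(A)+\Lambda\lambda(A\triangle U)$ for all $A\subset\Omega$ of finite perimeter with $\lambda(A\triangle U)\le r$.
\item Let $g\in L^p(\Omega)$ with $d<p<\infty$, and $\vartheta=\frac12(1-\frac dp)$. Then $\partial^*U$ is a $C^{1,\vartheta}$-hypersurface. The singular set $\Omega\cap\overline{\partial^*U}\setminus\partial^*U$ is empty for $d\le7$ and has Hausdorff dimension at most $d-8$ otherwise.
\item If $g\in C(\bar\Omega)$, then $|\E_g'(U;\phi)|\le\Lambda\int_{\partial^*U}|\phi|\dd\Ha^{d-1}$ for all $\phi\in C_c^\infty(\Omega;\R^d)$.
\end{enumerate}
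\end{proposition}
\begin{proof}
(a) Let $U=U_i$. Put $U_0=\Omega$, $U_M=\emptyset$, and $A_j=U_j\cup(A\cap U_{j-1})$ for $1\le j\le M$. The function $z=\chi_A+\sum_{j=1}^{M-1}\chi_{U_j}$ satisfies $\{z\ge j\}=A_j$. The coarea formula and the triangle inequality for $\TV(z)$ give $\sum_{j=1}^M\E_g(A_j)\le\E_g(A)+\sum_{j=1}^{M-1}\E_g(U_j)$, that is,
\[
\E_g(A)-\E_g(U_i)\ge\sum_{j\le i}\big(\E_g(A_j)-\E_g(U_j)\big)+\sum_{j>i}\big(\E_g(A_j)-\E_g(U_{j-1})\big).
\]
The sets $Z_j=A_j\setminus U_j$ for $j\le i$ and $Z_j=U_{j-1}\setminus A_j$ for $j>i$ partition $A\triangle U_i$. Since $U_j\subset A_j\subset U_{j-1}$, the superlevel sets stay nested if we replace $U_j$ (for $j\le i$) or $U_{j-1}$ (for $j>i$) by $A_j$. Each such replacement defines a feasible point, which is close to $v$ if $r$ is small. By \eqref{eq:coarea} and the bound on the slope, the $j$-th summand is therefore at least $-\Lambda\lambda(Z_j)$. Summation proves (a).

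(b) By (a) and H\"older's inequality, $P(U,B_\varrho)\le P(A,B_\varrho)+C\varrho^{d-1+2\vartheta}$ for all small balls $B_\varrho\subset\Omega$ and all $A$ with $A\triangle U\Subset B_\varrho$. Tamanini's theorem \cite{Tam} states that every set with this property has the asserted regularity.

(c) For $\xi\in C_c^\infty(\Omega)$, the group property of the flow and \cite[Prop.~17.8]{Maggi} give
\[
\int_{f_t(U)}\xi\dd x-\int_U\xi\dd x=\int_0^t\int_{\partial^*f_s(U)}\xi\,\phi\cdot n_{f_s(U)}\dd\Ha^{d-1}\dd s.
\]
Taking the supremum over $|\xi|\le1$ and using the area formula, we obtain
\[
\lambda(f_t(U)\triangle U)\le|t|\int_{\partial^*U}|\phi|\dd\Ha^{d-1}+o(t).
\]
Now apply (a) to $A=f_t(U)$ for both signs of $t$.
\end{proof}

By (c), a qualified Fr\'echet stationary point with $\nabla F(v)\in C(\bar\Omega)$ is L-stationary. The converse is false.

\begin{example}
Let $F=0$, $V=\{0,1\}$, $\Omega=(-1,1)^d$, and $v=\chi_{\{x_1x_2>0\}}$. The interface consists of two hyperplanes, so $v$ is L-stationary. Setting $v$ to $1$ on $\{|x_1|+|x_2|<\varrho\}$ changes it by $2^{d-2}\varrho^2$ in $L^1$ and lowers $\TV$ by $2^{d-2}(4-2\sqrt2)\varrho$. Hence $|\partial J|(v)=\infty$.
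\end{example}

\section{Sequential Linear Integer Programming with General Radius Updates}\label{sec:alg}

\subsection{Trust-region Subproblem}
For $v\in\BVV$ and $\Delta>0$, the subproblem $\TR(v,\Delta)$ is
\[
\max_{w\in\BVV}\ m(v,w)\coloneqq\Phi_{\nabla F(v)}(v)-\Phi_{\nabla F(v)}(w)\quad\text{s.t.}\quad\none{w-v}\le\Delta.
\]
It has a solution by compactness and lower semicontinuity. Its value is the predicted reduction $\pred(v,\Delta)\ge0$. The actual reduction is
\begin{equation}\label{eq:ared}
\ared(v,w)\coloneqq J(v)-J(w)=m(v,w)-R(v,w).
\end{equation}
The construction in the next lemma is taken from the proof of \cite[Thm.~5.2]{MS}.

\begin{lemma}\label{lem:open}
It holds that $\pred(v,\Delta)=\sup\{m(v,u): u\in\BVV,\ \none{u-v}<\Delta\}$.
\end{lemma}
\begin{proof}
Let $w\ne v$ be feasible for $\TR(v,\Delta)$, and let $x\in\Omega$ be a point of density one of $\{w\ne v\}$. Let $u_\varrho$ equal $v$ on $B_\varrho(x)$ and $w$ elsewhere. Then $\none{u_\varrho-v}<\Delta$, $u_\varrho\to w$ as $\varrho\searrow0$, and
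\[
\TV(u_\varrho)\le\TV(w)+|Dv|(B_\varrho(x))+(\nu_M-\nu_1)\Ha^{d-1}(\partial B_\varrho(x)).
\]
The last two terms tend to zero because $d\ge2$.
\end{proof}

\subsection{Algorithm Statement}
Algorithm~\ref{alg} uses radii from $\D\coloneqq\{2^{-k}\bar\Delta : k=0,1,\dots\}$. It has non-increasing \emph{reset radii} $\rho_n$, whose limit we denote by $\rho$, and a \emph{probing period} $N$.

\begin{algorithm}[ht]
\caption{SLIP with reset radii and probes}\label{alg}
\textbf{Input:} $v^1\in\BVV$, $\sigma\in(0,1)$, $\bar\Delta>0$, non-increasing $(\rho_n)_n\subset\D\cup\{0\}$, $N\in\{2,3,\dots\}\cup\{\infty\}$.
\begin{algorithmic}[1]
\State $r\gets\bar\Delta$
\For{$n=1,2,\dots$}
\If{$N<\infty$ and $n=2^kjN$ with integers $k\ge0$ and $j$ odd}
\State $\Delta_n\gets2^{-k}\bar\Delta$ \Comment{iteration $n$ is a probe}
\Else
\State $\Delta_n\gets r$
\EndIf
\State $\pred_n\gets\pred(v^n,\Delta_n)$
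\State $w^n\gets$ a solution of $\TR(v^n,\Delta_n)$, with $w^n=v^n$ if $\pred_n=0$
\If{$\pred_n>0$ and $\ared(v^n,w^n)\ge\sigma\pred_n$} \Comment{iteration $n$ is successful}
\State $v^{n+1}\gets w^n$; unless $n$ is a probe, $r\gets\min\{\bar\Delta,\max\{2r,\rho_n\}\}$
\Else
\State $v^{n+1}\gets v^n$; unless $n$ is a probe, $r\gets r/2$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

For $N=\infty$, there are no probes. Then $\rho_n\equiv\bar\Delta$ gives the method of \cite{LM,MS}, a smaller positive constant gives a partial reset similar to that of \cite{BMMS}, and $\rho_n\equiv0$ gives the method of \cite{M}. Runs of these methods that terminate, or stay in an inner loop forever, appear here as eventually constant sequences. By \eqref{eq:ared},
\begin{equation}\label{eq:test}
\begin{aligned}
R(v^n,w^n)&\le(1-\sigma)\pred_n&&\text{if $n$ is successful},\\
R(v^n,w^n)&\ge(1-\sigma)\pred_n&&\text{otherwise}.
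\end{aligned}
\end{equation}

\begin{remark}\label{rem:cost}
If $N=\infty$ and $\rho>0$, \emph{each} step accepted at a radius $\Delta\le\rho$ costs at least $1+\log_2(\rho/\Delta)$ subproblem solves. If $\rho_n\equiv0$, a success at most doubles $r$, and every failure that is not a probe halves it. So if $s$ of the first $n$ iterations are successful, then $(1-1/N)\,n\le2s+\log_2(\bar\Delta/r)$. The cost is $2N/(N-1)$ solves per accepted step, plus one logarithmic term for the whole run.
\end{remark}

\section{Asymptotics of Algorithm~\ref{alg}}\label{sec:asym}

The values $J(v^n)$ decrease to some $J_\infty\in\R$. Hence $\TV(v^n)$ is bounded, and $(v^n)_n$ has accumulation points in $\BVV$. For such a point $v$, let $\gap(v)\coloneqq J_\infty-J(v)\ge0$. We say that a sequence of indices $(n_\ell)_\ell$, with repetitions allowed, \emph{approaches} $v$ if $v^{n_\ell}\to v$ and $J(v^{n_\ell})\to J_\infty$. In this case,
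\begin{equation}\label{eq:gap}
\alpha\TV(v^{n_\ell})\to\alpha\TV(v)+\gap(v).
\end{equation}
Accordingly, we call $v$ \emph{strict} if $\gap(v)=0$.

\subsection{Analysis with Resets or Probes}
We call $\Delta\in\D$ \emph{accepted at $v$} if some sequence of successful iterations with radius $\Delta$ approaches $v$. We call it \emph{rejected at $v$} if some sequence of unsuccessful iterations with radius $\Delta$ does. The idea is to pass to the limit in the acceptance test for a fixed radius. No descent direction has to be constructed.

\begin{lemma}\label{lem:limit}
Let $v$ be an accumulation point and $\Delta\in\D$. If $\Delta$ is rejected at $v$, or some $\Delta'\ge\Delta$ is accepted at $v$, then $\TR(v,\Delta)$ has a solution $w_\Delta$ with
\begin{equation}\label{eq:key}
(1-\sigma)\big(\gap(v)+\pred(v,\Delta)\big)\le R(v,w_\Delta).
\end{equation}
\end{lemma}
\begin{proof}
Let $(n_\ell)_\ell$ approach $v$ with a constant radius $\Delta'$. Every $u\in\BVV$ with $\none{u-v}<\Delta'$ is feasible for $\TR(v^{n_\ell},\Delta')$ if $\ell$ is large. Moreover, $m(v^{n_\ell},u)\to\gap(v)+m(v,u)$ by \eqref{eq:gap}. Lemma~\ref{lem:open} yields
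\begin{equation}\label{eq:liminf}
\liminf_{\ell\to\infty}\pred_{n_\ell}\ge\gap(v)+\pred(v,\Delta').
\end{equation}

If the iterations are successful and $\Delta'\ge\Delta$, then $\sigma\pred_{n_\ell}\le J(v^{n_\ell})-J_\infty\to0$. Thus $\gap(v)=\pred(v,\Delta)=0$, and $w_\Delta=v$ satisfies \eqref{eq:key}.

Now let them be unsuccessful with $\Delta'=\Delta$. Since $m(v^{n_\ell},w^{n_\ell})\ge0$, the values $\TV(w^{n_\ell})$ are bounded. Along a subsequence, $w^{n_\ell}$ converges to a point $w_\Delta$ that is feasible for $\TR(v,\Delta)$. Lower semicontinuity gives $\limsup_\ell\pred_{n_\ell}\le\gap(v)+m(v,w_\Delta)$. In view of \eqref{eq:liminf}, $w_\Delta$ solves $\TR(v,\Delta)$, and $\pred_{n_\ell}\to\gap(v)+\pred(v,\Delta)$. We obtain \eqref{eq:key} from \eqref{eq:test} and the continuity of $R$.
\end{proof}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold, and let $\rho>0$ or $N<\infty$. Then every accumulation point $v$ of Algorithm~\ref{alg} has the following properties, where $g=\nabla F(v)$.
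\begin{enumerate}
\item The point $v$ is strict.
\item For all sufficiently small $\Delta\in\D$, the problem $\TR(v,\Delta)$ has a solution $w$ with $\ared(v,w)\le\sigma\pred(v,\Delta)$. If $N=\infty$, this holds for all $\Delta\in\D$ with $\Delta\le\rho$.
\item All $w\in\BVV$ in an $L^1$-neighborhood of $v$ satisfy
\[
J(w)\ge J(v)-\frac{2}{1-\sigma}\,\omega_v\big(2\none{w-v}\big).
\]
\item If $v$ is qualified, it is Fr\'echet stationary. If in addition $g\in C(\bar\Omega)$, then $\E_g'(U_i;\cdot)=0$ for each superlevel set $U_i$. In particular, $v$ is then L-stationary.
\item If $\omega_v(r)=O(r)$ and $g\in L^p(\Omega)$ with $d<p<\infty$, then all superlevel sets of $v$ have the regularity stated in Proposition~\ref{prp:slope}\,\textup{(b)}.
\end{enumerate}
\end{theorem}
\begin{proof}
We first show that Lemma~\ref{lem:limit} applies to all radii named in (b). Let $(n_\ell)_\ell$ approach $v$.

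\textbf{Case $N=\infty$ and $\rho>0$:} We replace $n_\ell$ by the first index with the same iterate, so that $\Delta_{n_\ell}\ge\rho$. From this index on, the radius is halved until an iteration is successful. Fix $\Delta\in\D$ with $\Delta\le\rho$. At the iterate $v^{n_\ell}$, either the radius $\Delta$ is tried unsuccessfully, or one of the finitely many radii $\Delta'\ge\Delta$ is successful. One of these events occurs for infinitely many $\ell$, so the lemma applies.

\textbf{Case $N<\infty$:} If some radius is accepted at $v$, the lemma applies to all smaller ones. Suppose that none is. Then $\none{v^{n_\ell+1}-v^{n_\ell}}\to0$, because otherwise $n_\ell$ would be successful with one and the same radius for infinitely many $\ell$. Thus $(n_\ell+1)_\ell$ approaches $v$. By induction, so does $(n_\ell+j)_\ell$ for every fixed $j$. Any $2^{k+1}N$ consecutive iterations contain a probe with radius $2^{-k}\bar\Delta$. Hence a sequence of such probes approaches $v$. It follows that every radius in $\D$ is rejected at $v$.

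\textbf{Conclusion:} As $\Delta\to0$ in \eqref{eq:key}, we have $w_\Delta\to v$ and $R(v,w_\Delta)\to0$. This proves (a). Claim (b) is \eqref{eq:key} combined with \eqref{eq:ared}. For $w\ne v$ close to $v$, choose $\Delta\in\D$ with $\Delta/2<\none{w-v}\le\Delta$. Then
\begin{equation}\label{eq:model}
\Phi_g(v)-\Phi_g(w)\le\pred(v,\Delta)\le\frac{\omega_v(2\none{w-v})}{1-\sigma}.
\end{equation}
Together with \eqref{eq:ared}, this gives (c). If $v$ is qualified, (c) and \eqref{eq:model} show $|\partial J|(v)=|\partial\Phi_g|(v)=0$. If $\omega_v(r)=O(r)$, then \eqref{eq:model} shows $|\partial\Phi_g|(v)<\infty$. The remaining claims follow from Proposition~\ref{prp:slope}.
\end{proof}

The condition $\omega_v(r)=O(r)$ holds whenever $\nabla F$ is locally Lipschitz on $L^2(\Omega)$. Under \eqref{eq:hess}, claim (c) reads $J(w)\ge J(v)-\frac{4C}{1-\sigma}\none{w-v}^2$.

For the method of \cite{MS}, claim (b) characterizes the possible accumulation points up to the case of equality. Indeed, if it holds at $v$ with strict inequality for every $\Delta\in\D$ with $\pred(v,\Delta)>0$, then the constant sequence $v$ is a run of the algorithm. The next example shows that $o(r)$ cannot be replaced by $O(r)$ in (d), however the radii are chosen.

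\begin{example}
Let $V=\{0,1\}$ and $F(v)=\beta\|v-\frac12\|_{L^2}^2$ with $\beta>0$. On $\BVV$, the function $F$ is constant and $R(v,w)=\beta\none{w-v}$. Let $v^1=\chi_B$ for a ball $B\Subset\Omega$. Extend $n_B$ to $X\in C_c^\infty(\Omega;\R^d)$ with $|X|\le1$. Then $\TV(w)\ge\int_\Omega w\dvg X\dd x$, with equality for $w=v^1$. Hence
\[
\ared(v^1,w)\le\alpha\|\dvg X\|_{L^\infty}\none{w-v^1}.
\]
A successful step requires $w\ne v^1$ and $(1-\sigma)\ared(v^1,w)\ge\sigma R(v^1,w)$, which is impossible for large $\beta$. So $v^n=v^1$ for all $n$. Shrinking the ball shows that $|\partial J|(v^1)>0$.
\end{example}

With a reset, the argument also gives an iteration bound. Its hypothesis on $\omega_v$ follows from \eqref{eq:hess}.

\begin{proposition}
Let $N=\infty$, $\rho>0$, and $\omega_v(r)\le Cr^2$ for all $v\in\BVV$ and $r>0$. Define
\[
\mathcal C(v)\coloneqq\sup\Big\{J(v)-J(w)-\tfrac{5C}{1-\sigma}\none{w-v}^2 : w\in\BVV,\ \none{w-v}\le\rho\Big\}\ge0.
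\]
Then the sum of $\mathcal C(v^n)$ over all successful $n$ is at most $(J(v^1)-J_\infty)/\sigma$. In particular, at most $(J(v^1)-J_\infty)/(\sigma\varepsilon)$ steps are taken from points with $\mathcal C(v^n)\ge\varepsilon$.
\end{proposition}
\begin{proof}
Let $n$ be successful and $r=\none{w-v^n}\le\rho$. If $r\le\Delta_n$, then $m(v^n,w)\le\pred_n$. Otherwise, the radius $\Delta\in\D$ with $\Delta/2<r\le\Delta$ lies in $(\Delta_n,\rho]$ and has been tried unsuccessfully at the same iterate. Then $m(v^n,w)\le4Cr^2/(1-\sigma)$ by \eqref{eq:test}. With \eqref{eq:ared}, we get $\mathcal C(v^n)\le\pred_n\le(J(v^n)-J(v^{n+1}))/\sigma$, and we sum over $n$.
\end{proof}

\subsection{Analysis without Resets and Probes}
Now the radii may shrink so quickly that the trust regions never contain the limit. One still finds points of small slope close to it. The first half of the following proof is a standard trust-region argument, see \cite{CGT}.

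\begin{lemma}\label{lem:ekeland}
Let $N=\infty$ and $\rho=0$. Let $v$ be an accumulation point that satisfies \eqref{eq:linfty}, and let $g=\nabla F(v)$. Then there are $u^\ell\to v$ in $\BVV$ with
\[
|\partial\Phi_g|(u^\ell)\to0\quad\text{and}\quad\limsup_{\ell\to\infty}\alpha\TV(u^\ell)\le\alpha\TV(v)+\gap(v).
\]
\end{lemma}
\begin{proof}
We claim that $\pred_{n_\ell}/\Delta_{n_\ell}\to0$ for some subsequence $v^{n_\ell}\to v$. Otherwise, there is $\eta>0$ such that $\pred_n\ge\eta\Delta_n$ for all large $n$ with $\none{v^n-v}\le\eta$. If such an $n$ is successful, then
\[
\none{v^{n+1}-v^n}\le\Delta_n\le\frac{J(v^n)-J(v^{n+1})}{\sigma\eta}.
\]
Choose a large $n$ with $\none{v^n-v}+(J(v^n)-J_\infty)/(\sigma\eta)\le\eta$. By induction, all later iterates stay within distance $\eta$ of $v$, and the successful radii are summable. Hence $v^n\to v$ and, since $\rho_n\to0$, also $\Delta_n\to0$. The mean value theorem and \eqref{eq:linfty} give $R(v^n,w^n)=o(\Delta_n)$. By \eqref{eq:test}, all late iterations are successful. This contradicts $\Delta_n\to0$ and proves the claim.

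Choose $\eta_\ell\in(0,1)$ with $\eta_\ell\to0$ and $\pred_{n_\ell}\le\eta_\ell^2\Delta_{n_\ell}$, and put $g_\ell=\nabla F(v^{n_\ell})$. The $V$-valued functions in the closed $L^1$-ball of radius $\Delta_{n_\ell}$ around $v^{n_\ell}$ form a complete metric space, on which $\Phi_{g_\ell}$ is lower semicontinuous and bounded below. Ekeland's principle \cite{Eke} gives $u^\ell$ with
\[
\none{u^\ell-v^{n_\ell}}\le\eta_\ell\Delta_{n_\ell},\qquad\Phi_{g_\ell}(u^\ell)\le\Phi_{g_\ell}(v^{n_\ell}),
\]
that minimizes $\Phi_{g_\ell}+\eta_\ell\none{\cdot-u^\ell}$ on this space. As $u^\ell$ lies in the open ball, $|\partial\Phi_g|(u^\ell)\le\eta_\ell+\|g_\ell-g\|_{L^\infty}\to0$. The bound on $\TV(u^\ell)$ follows from the last display and \eqref{eq:gap}.
\end{proof}

For $d=2$, we call $g\in C(\bar\Omega)$ \emph{non-degenerate} if it is real analytic in $\Omega$, or if on every $C^2$-arc in $\Omega$ the common zeros of $g$ and the curvature form an $\Ha^1$-null set.

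\begin{theorem}\label{thm:noreset}
Let $N=\infty$ and $\rho=0$. Let $v$ be an accumulation point that satisfies \eqref{eq:linfty} and $g=\nabla F(v)\in C(\bar\Omega)$. Then $v$ is L-stationary if
\begin{enumerate}
\item $v$ is strict, or
\item $d=2$ and $g$ is non-degenerate.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $u^\ell$ from Lemma~\ref{lem:ekeland}, fix $i$, and put $U^\ell=\{u^\ell>\nu_i\}$ and $U=\{v>\nu_i\}$. The perimeters of the $U^\ell$ are bounded, and $D\chi_{U^\ell}\to D\chi_U$ weakly-$^*$. Proposition~\ref{prp:slope} gives $\varepsilon_\ell\to0$, without loss of generality $\varepsilon_\ell\le1$, with
\begin{equation}\label{eq:almost}
|\E_g'(U^\ell;\phi)|\le\varepsilon_\ell\int_{\partial^*U^\ell}|\phi|\dd\Ha^{d-1}\quad\text{for all }\phi\in C_c^\infty(\Omega;\R^d).
\end{equation}
We show that $\E_g'(U;\cdot)=0$.

(a) Here $u^\ell\to v$ strictly. The coarea formula and the lower semicontinuity of each perimeter give $P(U^\ell,\Omega)\to P(U,\Omega)$. By Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP}, the boundary integrals of all bounded continuous functions of the point and the normal converge. So we may pass to the limit in \eqref{eq:almost}.

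(b) \textbf{Decomposition into arcs.} By Proposition~\ref{prp:slope}, $\partial^*U^\ell$ is a relatively closed one-dimensional $C^1$-submanifold of $\Omega$. We parametrize its arcs by arc length such that $n_{U^\ell}=\dot\gamma^\perp$, where $\perp$ is the rotation by $\pi/2$. The integrand in \eqref{eq:firstvar} becomes
\begin{equation}\label{eq:arc}
\alpha\,\dot\gamma\cdot\tfrac{\mathrm d}{\mathrm ds}\phi(\gamma)+g(\gamma)\,\phi(\gamma)\cdot\dot\gamma^\perp.
\end{equation}
By density, \eqref{eq:almost} holds for $C^1_c$-fields. It follows that $\dot\gamma$ is Lipschitz, with $|\alpha\ddot\gamma-g(\gamma)\dot\gamma^\perp|\le\varepsilon_\ell$ almost everywhere. In particular, $|\ddot\gamma|\le\kappa\coloneqq(\|g\|_{L^\infty}+1)/\alpha$.

By a partition of unity, we may assume that $\phi$ is supported in a ball $B=B_\varrho(x)$ with $B_{9\varrho}(x)\Subset\Omega$ and $16\kappa\varrho\le1$. For $y\in\partial^*U^\ell\cap B$, the arc with $\gamma(0)=y$ exists for $|s|\le8\varrho$ and satisfies $\dot\gamma(s)\cdot\dot\gamma(0)\ge\frac12$ there. So it is injective and lies outside $B$ for $4\varrho\le|s|\le8\varrho$. Put $\Gamma_y=\gamma([-4\varrho,4\varrho])$. If $y'\in\partial^*U^\ell\cap B$ is not on $\Gamma_y$, then it is not on $\gamma([-8\varrho,8\varrho])$, and hence $\Gamma_y\cap\Gamma_{y'}=\emptyset$. Therefore $\partial^*U^\ell\cap B$ is covered by at most $P(U^\ell,\Omega)/(8\varrho)$ disjoint arcs of this kind.

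Along a subsequence, their number is constant and they converge in $C^1$. The limits $\gamma_j$ are embedded $C^2$-arcs with end points outside $B$, and
\begin{equation}\label{eq:limitarcs}
\alpha\ddot\gamma_j=g(\gamma_j)\dot\gamma_j^\perp,\qquad D\chi_U=-\sum_j\dot\gamma_j^\perp\,\Ha^1|_{\gamma_j}\quad\text{in }B.
\end{equation}

\textbf{Absence of cancellation.} At a non-isolated point of their intersection, two $C^2$-arcs have the same tangent line and, by Rolle's theorem, the same curvature vector. If the normals of $\gamma_j$ and $\gamma_k$ are opposite at such a point, then \eqref{eq:limitarcs} forces $g$ and both curvatures to vanish there. Under the second alternative in the definition of non-degeneracy, these points form a null set. If $g$ is analytic, so are the arcs. In that case, if such points have positive length in $B$, both arcs are straight and traverse the same chord of $B$ in opposite directions. We delete such pairs one at a time, which preserves \eqref{eq:limitarcs}.

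In both cases, the normals now agree $\Ha^1$-almost everywhere on all intersections in $B$. Hence $|D\chi_U|=\sum_j\Ha^1|_{\gamma_j}$ in $B$, and $n_U=\dot\gamma_j^\perp$ almost everywhere on $\gamma_j\cap B$. Thus $\E_g'(U;\phi)$ is the sum of the integrals of \eqref{eq:arc} along the $\gamma_j$. Each of them vanishes by integration by parts and \eqref{eq:limitarcs}.
\end{proof}

\section{Failure of Convergence for Vanishing Reset Radii}\label{sec:counter}

We show that neither the condition on $\rho$ and $N$ in Theorem~\ref{thm:main} nor the alternative in Theorem~\ref{thm:noreset} can be omitted.

\begin{theorem}\label{thm:counter}
Let $d\ge2$, $\alpha>0$, $V=\{0,1\}$, and $N=\infty$. Let $\sigma$, $\bar\Delta$, and $(\rho_n)_n$ be arbitrary with $\rho=0$. Then there are a box $\Omega$, functions $k_1,k_2,k_3\in C^\infty(\bar\Omega)$, a vector $y\in\R^3$, and $v^1\in\BVV$ such that the following holds for
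\begin{equation}\label{eq:ls}
F(v)=\frac12\sum_{j=1}^3\big((k_j,v)_{L^2}-y_j\big)^2.
\end{equation}
Every subproblem in Algorithm~\ref{alg} has a unique solution, and the iterates converge to a point that is neither strict nor L-stationary.
\end{theorem}

This $F$ satisfies \eqref{eq:hess}, and all its gradients are smooth functions. The iterates in our construction consist of two layers whose thicknesses decrease in a zigzag. The zigzag keeps the radius so small that cutting a hole into a layer never pays off. In the limit, half of each layer disappears and leaves a cusp.

\subsection{Construction of the Instance}
Dilating $\Omega$ by $L$ multiplies $L^1$-distances by $L^d$ and $\TV$ by $L^{d-1}$. Multiplying $J$ by a positive constant does not affect the algorithm. We may therefore assume that $\alpha=1$ and that $\bar\Delta$ is as small as we wish.

Let $\Omega=(0,1)^{d-1}\times(-4,4)$ and $\Omega_\pm=\{x\in\Omega:\pm x_d>0\}$. Fix $h\in C^\infty([0,1])$ with $h=0$ on $[0,\frac12]$, $h>0$ on $(\frac12,1]$, $|h'|\le1$, and $h'(1)=0$. Put $W=\sqrt{1+h'^2}$ and
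\[
\tau(x)=2\big(\big||x_d|-2\big|-h(x_1)\big),\qquad k_1(x)=(h'/W)'(x_1).
\]
For $s,t\in[0,1]$, let $v_{s,t}$ be the indicator function of
\[
(\Omega_+\cap\{\tau<s\})\cup(\Omega_-\cap\{\tau<t\})\subset\{1\le|x_d|\le3\}.
\]
For $0\le a\le b\le1$, each of the sets $\Omega_\pm\cap\{a<\tau<b\}$ has measure $b-a$. Since $h'(0)=h'(1)=0$, the value $(k_1,v_{s,t})_{L^2}$ is independent of $s,t\in[0,1]$. For $s,t>0$, the interface consists of four translated or reflected copies of the graph of $h$. Hence $\TV(v_{s,t})$ and $\Phi_{k_1}(v_{s,t})$ are independent of $s,t\in(0,1]$. The following lemma is proved in Appendix~\ref{sec:aux}.

\begin{lemma}\label{lem:localmin}
There is $c_*\in(0,1)$, depending only on $d$ and $h$, such that $\Phi_{k_1}(w)\ge\Phi_{k_1}(v_{s,t})$ for all $s,t\in(0,1]$ and $w\in\BVV$ with $\none{w-v_{s,t}}\le c_*\min\{s,t\}^d$.
\end{lemma}

Put $\Theta(a)=c_*(a/2)^d$ and assume $\bar\Delta\le\Theta(\frac12)$. Let $b_1=1$ and $b_{n+1}=\Theta^{-1}(\rho_n)+2^{-n-1}$. Then $(b_n)_n$ decreases strictly to zero, and $\rho_n\le\Theta(b_{n+1})$. Choose constants
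\begin{equation}\label{eq:const}
K=\frac4{\sigma^2},\qquad c=\frac{1-\sigma}4,\qquad\varepsilon>0\ \text{ with }\ \varepsilon^2\le\min\Big\{\bar\Delta,\frac{\sigma c^2}{72(K+2)}\Big\}.
\end{equation}
The function
\[
\beta(a)=\frac1{4(K+2)}\min\big(\{\Theta(a/2)\}\cup\{b_n-b_{n+1}:b_n\ge a\}\big)
\]
is positive and non-decreasing on $(0,1]$. Choose $\xi\in C^\infty(\R)$ with support in $[0,2]$, $0\le\xi\le\varepsilon$, and $0<\xi\le\beta$ on $(0,1]$. A sum of bump functions on the intervals $(2^{-j-1},2^{-j+1})$, $j\ge0$, with rapidly decreasing coefficients will do. The function $\psi(a)=(\int_0^a\xi)^2$ is smooth, zero on $(-\infty,0]$, strictly increasing on $[0,1]$, and constant on $[2,\infty)$. For $0<a'\le a\le1$, it satisfies
\begin{equation}\label{eq:psi}
\psi(a)\le\min\{\varepsilon^2a,\beta(a)\},\qquad\psi(a)-\psi(a')\le2\varepsilon\sqrt{\psi(a)}\,(a-a')\le2\varepsilon^2(a-a').
\end{equation}

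Let $k_2=\psi\circ\tau$. This function is smooth: it is constant near $\{x_d=0\}$, and it equals $\psi(2(z-h))+\psi(2(-z-h))$ with $z=|x_d|-2$. Let $k_3$ be smooth with $|k_3|\le1$ and $k_3=\pm1$ on $\{\pm x_d\ge1\}$. We define $F$ by \eqref{eq:ls} with $y=((k_1,v_{0,0})_{L^2}-1,\,-1,\,0)$. The three residuals at $v_{s,t}$ are $1$, $\mu\coloneqq1+\int_0^s\psi+\int_0^t\psi\in[1,2]$, and $s-t$. Therefore
\begin{align}
\nabla F(v_{s,t})&=k_1+\mu k_2+(s-t)k_3,\label{eq:grad}\\
R(v_{s,t},v_{s',t'})&=\frac12\big((s-t)-(s'-t')\big)^2+\frac12\Big(\int_{s'}^s\psi+\int_{t'}^t\psi\Big)^2.\label{eq:rem}
\end{align}
Since $\psi(1)\le\bar\Delta$, there is $\delta\in\D$ with $\psi(1)/2<\delta\le\psi(1)$. We start at $v^1=v_{1,1-\delta/3}$.

\subsection{Analysis of the Iterates}
We first solve the subproblems. By symmetry, it suffices to treat $s>t$.

\begin{lemma}\label{lem:step}
Let $0<t<s\le1$, $e=s-t$, and $0<\Delta\le c_*t^d$. Then $\TR(v_{s,t},\Delta)$ has a unique solution. It is of the form $v_{s',t'}$ with $0<s'\le s$, $0<t'\le t$, and $(s-s')+(t-t')=\Delta$. Moreover,
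\[
0<\pred(v_{s,t},\Delta)\le(e+2\psi(s))\Delta,
\]
and one of the following holds:
\begin{enumerate}
\item $t'=t$ and $\pred(v_{s,t},\Delta)\ge(\psi(s)-\Delta)\Delta$,
\item $t'<t$ and $\mu(\psi(t')-\psi(s'))=2e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $v=v_{s,t}$ and $q=(2v-1)(\mu k_2+ek_3)$. By \eqref{eq:grad},
\[
m(v,w)=\big(\Phi_{k_1}(v)-\Phi_{k_1}(w)\big)+\int_{\{w\ne v\}}q\dd x.
\]
By Lemma~\ref{lem:localmin}, the first term is non-positive on the trust region. It vanishes for $w=v_{s',t'}$ with $s',t'>0$. We have $q=\mu\psi(\tau)\pm e$ on $\Omega_\pm\cap\{v=1\}$, and $q\le e$ on $\{v=0\}$. Thus $\lambda(\{q>e\})\ge s>\Delta$, and all level sets of $q$ above $e$ are null sets. So there is $q_*>e$ with $\lambda(\{q>q_*\})=\Delta$. Up to null sets, $\{q>q_*\}$ is the only maximizer of $\int_Aq\dd x$ subject to $\lambda(A)\le\Delta$. It has the form
\[
(\Omega_+\cap\{s'<\tau<s\})\cup(\Omega_-\cap\{t'<\tau<t\}),
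\]
where $s',t'>0$ because $\Delta<t$. Hence $v_{s',t'}$ is the unique solution, and $\pred(v,\Delta)=\int_{\{q>q_*\}}q\dd x$. The bounds on this value follow from $1\le\mu\le2$ and \eqref{eq:psi}. If $t'<t$, then $q_*=\mu\psi(t')-e<\mu\psi(s)+e$. Hence also $q_*=\mu\psi(s')+e$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
We prove by induction that $v^n=v_{s_n,t_n}$, that every successful iteration $j<n$ has lowered exactly one of the two parameters by $\Delta_j$, and that
\begin{equation}\label{eq:inv}
b_n\le a_n\le1,\qquad e_n\le Kp_n,\qquad cp_n\le\Delta_n\le\Theta(a_n),
\end{equation}
where $a_n=\max\{s_n,t_n\}$, $e_n=|s_n-t_n|$, and $p_n=\psi(a_n)$. This holds for $n=1$. Assume it up to $n$, and drop the index $n$ from $s,t,a,e,p$, and $\Delta$.

\textbf{Lemma~\ref{lem:step} applies.} The number $s-t$ is $\delta/3$ plus a signed sum of earlier radii. These radii and $\delta$ belong to $\D$ and are at least $cp$, because $(p_j)_j$ does not increase. If $\delta'$ is the smallest of them, then $(s-t)/\delta'\in2^i/3+\mathbb Z$ for some integer $i\ge0$. Hence
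\begin{equation}\label{eq:lattice}
e\ge cp/3>0.
\end{equation}
Say $s>t$. Then $t\ge a-K\varepsilon^2a\ge a/2$, and so $\Delta\le\Theta(a)\le c_*t^d$. Let $w^n=v_{s',t'}$ be the solution from Lemma~\ref{lem:step}.

\textbf{In case (b), the iteration is unsuccessful.} Here $t'>s'$. By \eqref{eq:psi} and \eqref{eq:lattice},
\[
\Delta\ge s-s'\ge t'-s'\ge\frac{e}{2\varepsilon\sqrt p}\ge\frac{c\sqrt p}{6\varepsilon}.
\]
With \eqref{eq:rem}, \eqref{eq:const}, and $\Delta\le1$, we get
\[
R(v^n,w^n)\ge\tfrac12(t'-s')^2\ge\frac{c^2p}{72\varepsilon^2}\ge(K+2)p\ge\pred_n>0.
\]
So the step is not accepted. Since $\sqrt p\le\varepsilon$, we also have $\Delta\ge cp/(6\varepsilon^2)\ge2cp$. Thus \eqref{eq:inv} persists when the radius is halved.

\textbf{Unsuccessful iterations in case (a).} In case (a), \eqref{eq:rem} gives $\Delta^2/2\le R(v^n,w^n)\le\Delta^2$. If the iteration is unsuccessful, \eqref{eq:test} implies $\Delta\ge(1-\sigma)(p-\Delta)$. Hence $\Delta\ge2cp$, and \eqref{eq:inv} persists again.

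\textbf{Successful iterations in case (a).} Now \eqref{eq:test} implies
\begin{equation}\label{eq:small}
\Delta\le2(1-\sigma)(e+2p)\le2(K+2)p.
\end{equation}
Thus $a\ge a_{n+1}\ge a-\Delta\ge a-2(K+2)\psi(a)$. By \eqref{eq:psi} and \eqref{eq:const}, the last expression is at least $a/2$ and is non-decreasing in $a$. At $a=b_n$, it is at least $b_{n+1}$ because $\psi\le\beta$. Hence $a_{n+1}\ge\max\{a/2,b_{n+1}\}$. Using $\psi\le\beta$ once more, we find
\[
cp_{n+1}\le\Delta\le\Delta_{n+1}\le\max\{4(K+2)p,\rho_n\}\le\max\{\Theta(a/2),\Theta(b_{n+1})\}\le\Theta(a_{n+1}).
\]
It remains to bound $e_{n+1}=|e-\Delta|$. Since $Kp_{n+1}\ge Kp-2K\varepsilon^2\Delta\ge Kp-\sigma\Delta$, it suffices to show $|e-\Delta|+\sigma\Delta\le Kp$. This is clear for $\Delta\le e$. For $\Delta>e$, \eqref{eq:small} gives
\[
(1+\sigma)\Delta-e\le2(1-\sigma^2)(e+2p)-e\le(1-\sigma^2)Kp+4p=Kp.
\]
This completes the induction.

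\textbf{The limit.} Suppose that $a_n\ge a_*>0$ for all $n$. Then $\Delta_n\ge c\psi(a_*)$ by \eqref{eq:inv}. So infinitely many iterations are successful, and each lowers $s_n+t_n$ by at least $c\psi(a_*)$. This is impossible. Hence $a_n\to0$ and $v^n\to v_{0,0}\eqqcolon\chi_U$.

Up to a null set, $\partial^*U$ consists of the four graphs $x_d=\pm2\pm h(x_1)$ over $Q=(\frac12,1)\times(0,1)^{d-2}$. Thus $\TV(v^n)=\TV(v_{0,0})+2$ for all $n$, and the limit is not strict. On these graphs, $n_U=(-h',0,\dots,0,\pm1)/W$, the area element is $W$, and $g\coloneqq\nabla F(v_{0,0})$ equals $k_1=h''/W^3$.

Write $x=(x',x_d)$. Let $\varphi\in C_c^\infty((0,1)^{d-1})$ be non-negative and not identically zero on $\{x_1=\frac12\}$. Choose $\phi\in C_c^\infty(\Omega;\R^d)$ with $\phi(x)=(\varphi(x'),0,\dots,0)$ for $|x_d|\le3$. Since $(1/W)'=-k_1h'$, formula \eqref{eq:firstvar} gives
\[
\E_g'(U;\phi)=4\int_Q\frac{\partial_1\varphi}{W}-k_1h'\varphi\dd x'
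=4\int_Q\partial_1\Big(\frac\varphi W\Big)\dd x'
=-4\int_{\{x_1=1/2\}}\varphi\dd\Ha^{d-2}<0.
\]
Hence $v_{0,0}$ is not L-stationary.
\end{proof}

\section{Conclusion}\label{sec:concl}

With a reset or with probes, the qualified accumulation points of SLIP are stationary with respect to all feasible perturbations, and no smoothness of $F$ in the $L^1$-norm is needed. With vanishing reset radii and no probes, even L-stationarity can fail in every dimension $d\ge2$. For objectives as in \cite{MS}, such a failure requires that interface area is lost in the limit. In the plane, it also requires a degenerate gradient.

As in \cite{MS}, we have assumed exact subproblem solutions, and our positive results concern accumulation points rather than the whole sequence. We have not tested the probing rule numerically. Whether Theorem~\ref{thm:noreset}\,(b) has an analog for $d\ge3$ remains open.

\appendix
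\section{Auxiliary Results}\label{sec:aux}

The proof below combines a density estimate with a calibration. Passing from $L^1$-closeness to uniform closeness by means of almost minimality is a known device, see for example \cite{AFM}.

\begin{proof}[Proof of Lemma~\ref{lem:localmin}]
Write $v=v_{s,t}$, $b=\min\{s,t\}$, and $\Lambda=\|k_1\|_{L^\infty}$. Let $\theta=\tau-s$ on $\Omega_+$ and $\theta=\tau-t$ on $\Omega\setminus\Omega_+$, and put $T=\{|\theta|<b/2\}$. By the relative isoperimetric inequality, there is $c_\Omega>0$ with $c_\Omega\lambda(Z)^{1-1/d}\le P(Z,\Omega)$ for all $Z\subset\Omega$ with $\lambda(Z)\le1$. Choose $c_*\in(0,1)$ with
\[
\Lambda c_*^{1/d}\le c_\Omega/2\quad\text{and}\quad c_*^{1/d}<c_\Omega/(24d).
\]
Let $w$ minimize $\Phi_{k_1}$ over $\BVV$ subject to $\none{w-v}\le c_*b^d$, and put $A=\{w\ne v\}$. It suffices to show $\Phi_{k_1}(w)\ge\Phi_{k_1}(v)$.

\textbf{The set $A\setminus T$ is a null set.} Otherwise, it contains a point $x$ of density one. The function $v$ is constant on $\Omega\cap B_{b/6}(x)$, because $\tau$ is $3$-Lipschitz and $v=0$ on $\{|x_d|<1\}$. Let $z(\varrho)=\lambda(A\cap B_\varrho(x))$, so that $0<z(\varrho)\le c_*b^d$. Replacing $w$ by $v$ on $B_\varrho(x)$ gives an admissible competitor. For almost all $\varrho<b/6$, minimality therefore yields
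\[
|Dw|(\Omega\cap B_\varrho(x))\le z'(\varrho)+\Lambda z(\varrho).
\]
It follows that
\[
c_\Omega z^{1-1/d}\le P(A\cap B_\varrho(x),\Omega)=|Dw|(\Omega\cap B_\varrho(x))+z'\le2z'+\tfrac12c_\Omega z^{1-1/d}.
\]
Thus $(z^{1/d})'\ge c_\Omega/(4d)$. Integration gives $z(b/6)\ge(c_\Omega b/(24d))^d>c_*b^d$, a contradiction.

\textbf{Calibration on $T$.} Choose $\zeta\in C_c^\infty((-b,b))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-b/2,b/2]$. On $\{|\theta|<b\}$, we have $0<\tau<2$ and hence $|x_d|\notin\{0,2,4\}$. Therefore
\[
X=\zeta(\theta)\frac{\nabla\tau}{|\nabla\tau|}=\zeta(\theta)\frac{(-h',0,\dots,0,\pm1)}{W},
\]
extended by zero, is smooth on $\bar\Omega$. It satisfies $|X|\le1$, and it is tangential to $\partial\Omega$ because $h'(0)=h'(1)=0$. It equals the outer normal on the interface of $v$, and $\dvg X=-k_1$ on $T$. By the Gauss--Green formula, $\TV(w)\ge\int_\Omega w\dvg X\dd x$, with equality for $v$ in place of $w$. Consequently,
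\[
\Phi_{k_1}(w)-\Phi_{k_1}(v)\ge\int_\Omega(w-v)(k_1+\dvg X)\dd x=0.\qedhere
\]
\end{proof}

\end{document}
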